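\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,amscd}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\id}{id}
\newcommand{\uFl}{\overline{\mathrm{Fl}}}
\newcommand{\FM}{FM}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\gp}{\mathrm{gp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
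\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjE3}{$E_3$ Atiyah--Sutcliffe Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Guerra and Salvatore deduced from the Atiyah--Sutcliffe conjecture that the complex (respectively real) unordered flag manifolds form an $E_3$-algebra (respectively $E_2$-algebra), lifting an exotic structure on the extended powers of $BU(1)$ (respectively $BO(1)$). We construct such lifts unconditionally. We show that all complex lifts have the same group completion, and we compute its triple delooping by means of the twisted connective $K$-theory of $K(\Z,3)$. This group completion is not an $E_4$-algebra at any prime, and the real one is not an $E_3$-algebra. We also classify the complex $E_2$-lifts. There are uncountably many, as Guerra and Salvatore conjectured, and exactly one of them extends to an $E_3$-lift.
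\end{abstract}

\title[Unordered flag manifolds and $E_3$-algebras]{Unordered flag manifolds, $E_3$-algebras and twisted $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Berry and Robbins \cite{BR} asked for a $\Sigma_n$-equivariant map from the configuration space $\Conf_n(\R^3)$ to the manifold of complete flags in $\C^n$. Atiyah \cite{At} found one, and proposed a second and more natural one. He regards the direction $x_{ij}\in S^2\cong\CP^1$ from the $i$-th to the $j$-th point as a polynomial of degree at most one, defined up to a scalar, and conjectures that the $n$ products $\prod_{j\ne i}x_{ij}$ are linearly independent. Atiyah and Sutcliffe \cite{AS} strengthened this to a lower bound for a normalized determinant.

Guerra and Salvatore \cite{GS} discovered that these products are compatible with the composition of the Fulton--MacPherson operad $\FM_3$, once the points are given weights. Write $V_k$ for the space of polynomials of degree less than $k$. They show that the determinant bound implies the following statement.

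\begin{conjE3}
For every point of $\FM_3(r)$ and all positive weights $k_1,\dots,k_r$ with sum $n$, the space $V_n$ is the direct sum of the subspaces $\bigl(\prod_{j\neq i}x_{ij}^{k_j}\bigr)V_{k_i}$.
\end{conjE3}

Under this hypothesis the union of the unordered flag manifolds $\uFl_n(\C)=U(n)/(U(1)\wr\Sigma_n)$ is an $E_3$-algebra. The action lifts an exotic $E_3$-structure on $\cN=\bigsqcup_n E\Sigma_n\times_{\Sigma_n}BU(1)^n$, in which Atiyah's products multiply the labels. There is a parallel real statement, with $E_2$ in place of $E_3$. The hypothesis is a serious one. Published proofs of the conjectures of Atiyah and Sutcliffe cover at most four points \cite{EN,BJ} or special configurations \cite{Dj}, and the variant in Minkowski space is false \cite{Liu}.

Apart from the existence of the action, three problems are left open in \cite{GS}. The first is whether the action on the group completion extends to $E_4$, or even to $E_\infty$. The second is the conjecture that the underlying $E_2$-structure of $\cN$ has uncountably many inequivalent lifts to the flag manifolds. The third is to tell which of these comes from the $E_3$-action.

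The purpose of this paper is to remove the hypothesis and to solve the three problems. The exotic structure has an analogue on $\bigsqcup_nBU(n)$. By a \emph{lift} we mean the homotopy pullback of $\cN\to\bigsqcup_nBU(n)$ along a degree-preserving algebra map $\N\to\bigsqcup_nBU(n)$, as in the treatment of $E_2$-structures in \cite[Section 3]{GS}. The conjectural algebra of \cite{GS}, if it exists, is a lift. Our main result combines Theorems \ref{thm:action}, \ref{thm:lift}, \ref{thm:delooping} and \ref{thm:nonext}.

\begin{theorem*}
\leavevmode
\begin{enumerate}
\item There are actions of $\FM_3$ on $\bigsqcup_n\uFl_n(\C)$ and of $\FM_2$ on $\bigsqcup_n\uFl_n(\R)$ which are lifts of the exotic structures.
\item Let $C$ be the cofibre of the map of spectra $\Sigma^2\Sigma^\infty_+BU(1)\to ku$ given by the Bott class times the universal line bundle. The group completion of every complex lift is equivalent, as an $E_3$-algebra, to
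\[
\Omega^3\bigl((\Omega^\infty_1C)_{hBU(1)}\bigr),
\]
where $BU(1)$ acts on the rank one component $\Omega^\infty_1C$ by tensor product.
\item This group completion does not extend to an $E_4$-algebra, even after localization at any one prime. The group completion of a real lift does not extend to an $E_3$-algebra.
\end{enumerate}
\end{theorem*}

The proof of (2) also explains the role of Atiyah's products. After three deloopings they become the universal twist of $K$-theory over $K(\Z,3)$, and a lift becomes a class in the twisted group $ku^3_\tau(K(\Z,3))$. This group is infinite cyclic, and the class has to be its preferred generator. No other power of Atiyah's line bundles admits a lift, except for their duals (Proposition \ref{prop:exponent}).

As for $E_2$-structures, Theorem \ref{thm:E2} shows that the complex $E_2$-lifts are classified by the power series $x+a_1\beta x^2+a_2\beta^2x^3+\cdots$ in $ku^2(\CP^\infty)$. This proves the conjecture of \cite{GS}. Exactly one of them extends to $E_3$, namely the one defined by partial fractions.

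To obtain (1) we move the roots of Atiyah's polynomials until they become a triangular system, while keeping their compatibility with composition. Triangularity is also the mechanism of Atiyah's first solution in \cite{At}, and a splitting $\R^3=\C\times\R$ is used in the solution by Nahm's equations \cite{AB}. Our maps are therefore not Atiyah's conjectural ones. They are not claimed to be $SO(3)$-equivariant, and they do not decide his conjecture. We also point out that uniqueness of $E_3$-lifts is asserted only for their group completions and their underlying $E_2$-structures.

Section 2 contains the construction of the actions. In Section 3 we define twisted structures and show that our actions are lifts. The $E_2$-lifts are classified in Section 4. Section 5 relates the group completion to twisted $K$-theory, and Section 6 proves non-extendibility.

\section{The $E_3$- and $E_2$-actions on unordered flag manifolds}

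We treat the cases $(\K,d)=(\C,3)$ and $(\K,d)=(\R,2)$ together, and write $\R^d=\K\times\R$. In the real case $U(n)$ stands for $O(n)$. We put $N(n)=U(1)\wr\Sigma_n$ and $\uFl_n=U(n)/N(n)$. The monomials identify the space $V_k$ of polynomials over $\K$ of degree less than $k$ with the inner product space $\K^k$.

We disregard operations of arity zero, and $\N=\{1,2,\dots\}$. Nothing is lost, since a unit can be adjoined to an algebra as an isolated point, and a grouplike algebra is unital in an essentially unique way \cite[Section 5.4.4]{HA}. Two homotopic actions on a space $X$ are equivalent, through the algebra $\Map([0,1],X)$.

We use the following facts on the Fulton--MacPherson operad \cite{Sa,LV}. The space $\FM_d(1)$ is a point. For $r\geq2$, $\FM_d(r)$ is a compact manifold with corners with a free $\Sigma_r$-action, and its interior is $\Conf_r(\R^d)$ modulo translations and dilations. Its boundary consists of the non-trivial composites, and each point is a composite of interior points along a tree in a unique way. Hence equivariant data that are compatible with composition can be constructed by induction on $r$: the lower arities determine them on $\partial\FM_d(r)$, and any equivariant extension to $\FM_d(r)$ is allowed.

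The directions $x_{ij}=-x_{ji}\in S^{d-1}$ extend continuously to $\FM_d(r)$. The inputs of a composite $\p(\q)=\p(\q_1,\dots,\q_r)$ fall into $r$ blocks. For $a$ in block $i$ and $b$ in block $j$,
\begin{equation}\label{eq:directions}
x_{ab}(\p(\q))=\begin{cases}x_{ij}(\p)&\text{if }i\neq j,\\ x_{ab}(\q_i)&\text{if }i=j.\end{cases}
\end{equation}

Our first step is to thicken the points into discs. Let $\D\subset\R^d$ be the closed unit disc.

\begin{lemma}\label{lem:discs}
There are an equivalence $\p\mapsto(c_1,\dots,c_r)$ from $\FM_d$ to the little discs operad, with $c_i(y)=m_i+\rho_iy$, and continuous equivariant functions $s_{ij}\colon\FM_d(r)\to(0,\infty)$ for $i\ne j$, with the following properties.
\begin{enumerate}
\item If $y\in c_i(\D)$ and $y'\in c_j(\D)$, then $y'-y$ is non-zero and makes an angle smaller than $\pi/4$ with $x_{ij}(\p)$.
\item In the notation of \eqref{eq:directions}, $s_{ab}(\p(\q))$ equals $s_{ij}(\p)$ if $i\neq j$, and $\rho_i(\p)s_{ab}(\q_i)$ if $i=j$.
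\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $r$, and for $r\ge2$ we also require the discs to lie in the interior of $\D$. For fixed $\p$, this requirement, condition (1), and the positivity of $\rho_i$ and $s_{ij}$ define a convex set of tuples $(m_i,\rho_i,s_{ij})$. The conditions are open in $\p$ and the tuple jointly.

By \eqref{eq:directions} they hold for the data prescribed on $\partial\FM_d(r)$, and hence for any continuous extension to a small neighbourhood of the boundary. Near an interior point they hold for a constant tuple, given by very small discs centred at a representative configuration. We combine these local solutions by a partition of unity, leaving the boundary values unchanged, and average over $\Sigma_r$.

By (1), the straight-line homotopy from $(m_1,\dots,m_r)$ to a normalized representative of an interior point $\p$ stays in $\Conf_r(\R^d)$. So the operad map is an equivalence.
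\end{proof}

For $x=(u,h)\in S^{d-1}\subset\K\times\R$, let $\cH_x\subset V_2$ be the line spanned by the following polynomial in $\zeta$:
\begin{equation}\label{eq:H}
\zeta\quad(h\leq0),\qquad h+(1-2h)\bar u\zeta\quad(0\leq h\leq\tfrac12),\qquad 1\quad(h\geq\tfrac12).
\end{equation}
The map $x\mapsto\cH_x$ collapses two caps, and sends the region between them homeomorphically onto the rest of the projective line. It is therefore homotopic to a stereographic projection. (For $\K=\C$ the two possible orientations differ by complex conjugation.) Thus $\cH$ is isomorphic to the line bundle in Atiyah's construction.

For $\p\in\FM_d(r)$ and weights $k_1,\dots,k_r\in\N$ we put
\[
L_i(\p)=\bigotimes_{j\neq i}\cH_{x_{ij}(\p)}^{\otimes k_j}.
\]
By \eqref{eq:directions} we have $L_a(\p(\q))=L_i(\p)\otimes L_a(\q_i)$ for $a$ in block $i$, where the inputs of $\p$ carry the total weights of the blocks.

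Let $\Delta\subset\K$ be the closed unit disc and let $\bar c_i$ be the affine map of $\K$ induced by $c_i$. The spaces of divisors $M_k=SP^k(\Delta)$ are compact and contractible. They form an $\FM_d$-algebra, with $\p(\xi_1,\dots,\xi_r)=\sum_i\bar c_i(\xi_i)$.

\begin{definition}
A \emph{coherent decomposition} is a continuous family of linear isomorphisms
\[
\Phi(\p;\xi)\colon\bigoplus_{i=1}^rL_i(\p)\otimes V_{k_i}\longrightarrow V_{k_1+\dots+k_r},\qquad \p\in\FM_d(r),\quad\xi\in\prod_iM_{k_i},
\]
which is the identity for $r=1$, is invariant under relabelling of the inputs, and satisfies
\begin{equation}\label{eq:coherence}
\Phi(\p(\q);\eta)=\Phi\bigl(\p;\q_1(\eta^1),\dots,\q_r(\eta^r)\bigr)\circ\bigoplus_i\bigl(\id_{L_i(\p)}\otimes\Phi(\q_i;\eta^i)\bigr).
\end{equation}
Here $\eta^i$ is the $i$-th block of $\eta$. We call $\Phi$ \emph{unitary} if every $\Phi(\p;\xi)$ is an isometry which does not depend on $\xi$.
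\end{definition}

\begin{proposition}\label{prop:formula}
For $\varphi_{ij}\in\cH_{x_{ij}(\p)}$ and $f\in V_{k_i}$, set
\begin{equation}\label{eq:formula}
\Phi(\p;\xi)\Bigl(\bigotimes_{j\neq i}\varphi_{ij}^{\otimes k_j}\otimes f\Bigr)
=f(\bar c_i^{-1}z)\prod_{j\neq i}\ \prod_{w\in\bar c_j(\xi_j)}\varphi_{ij}\Bigl(\frac{w-z}{s_{ij}}\Bigr),
\end{equation}
where the points $w$ are counted with multiplicity. Then $\Phi$ is a coherent decomposition.
\end{proposition}

\begin{proof}
Let $n=\sum_ik_i$. The right-hand side has degree less than $n$ in $z$, and it is homogeneous of degree $k_j$ in $\varphi_{ij}$. So \eqref{eq:formula} defines a continuous family of linear maps between spaces of dimension $n$. It is invariant under relabelling, and it is the identity for $r=1$. Two points remain.

\textbf{Claim 1.} $\Phi(\p;\xi)$ is injective.

Write $x_{ij}=(u_{ij},h_{ij})$. After relabelling we may assume that $h_{ij}\geq0$ whenever $i<j$. For an interior point this is achieved by ordering the points by height. The general case follows because the condition is closed and there are finitely many orderings.

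Choose for $\varphi_{ij}$ the generators in \eqref{eq:H}. Let $\Pi_i$ be the double product in \eqref{eq:formula}, and let $P_j$ be the monic polynomial with divisor $\bar c_j(\xi_j)$. If $j<i$, then $h_{ij}\leq0$, and the factor of $\Pi_i$ indexed by $j$ is a non-zero constant times $P_j$.

If $j>i$, we assert that this factor does not vanish at any root $z$ of $P_i$. This is clear if $h_{ij}\geq\frac12$. If $0\leq h_{ij}<\frac12$, the angle between $x_{ij}$ and $(u_{ij},0)$ is smaller than $\pi/6$. The points $z$ and $w$ are the projections of some $y\in c_i(\D)$ and $y'\in c_j(\D)$. By Lemma \ref{lem:discs}(1), the angle between $y'-y$ and $(u_{ij},0)$ is smaller than $\pi/4+\pi/6<\pi/2$. Hence $\operatorname{Re}\bigl(\bar u_{ij}(w-z)\bigr)>0$, and $h_{ij}+(1-2h_{ij})\bar u_{ij}(w-z)/s_{ij}$ has positive real part.

We have shown that $\Pi_i=P_1\cdots P_{i-1}R_i$ with $R_i$ prime to $P_i$. Suppose that $\sum_if_i\Pi_i=0$ with $\deg f_i<k_i$. Then $P_1$ divides $f_1R_1$, so it divides $f_1$, and $f_1=0$. Dividing by $P_1$ and repeating the argument, we find that every $f_i$ is zero.

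\textbf{Claim 2.} Equation \eqref{eq:coherence} holds.

Let $a$ lie in block $i$ and put $z'=\bar c_i^{-1}z$. Consider \eqref{eq:formula} for the composite $\p(\q)$ and the input $a$. Its first factor is $f(\bar c_a^{-1}z')$, where $c_a$ is the disc of $\q_i$.

An input $b\neq a$ in block $i$ has roots $w=\bar c_i(w')$ with $w'\in\bar c_b(\eta_b)$. By Lemma \ref{lem:discs}(2),
\[
\frac{w-z}{s_{ab}(\p(\q))}=\frac{w'-z'}{s_{ab}(\q_i)}.
\]
These inputs and the first factor together give the polynomial produced by $\Phi(\q_i;\eta^i)$, evaluated at $z'$. The inputs $b$ of another block $j$ all have $x_{ab}=x_{ij}(\p)$ and $s_{ab}=s_{ij}(\p)$, and their divisors add up to $\bar c_j(\q_j(\eta^j))$. They give the factor indexed by $j$ in the formula for $\p$.
\end{proof}

\begin{lemma}\label{lem:unitary}
Every coherent decomposition is homotopic, through coherent decompositions, to a unitary one.
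\end{lemma}

\begin{proof}
The space $X_r=\FM_d(r)\times_{\Sigma_r}\N^r$ is a manifold with boundary. The arity $r$ part of $\Phi$ is a section of a bundle $\mathcal B\to X_r$, whose fibre is the space of maps from $\prod_iM_{k_i}$ to the space of isomorphisms $\bigoplus_iL_i\otimes V_{k_i}\to V_n$. Let $\mathcal B'$ be the subbundle of constant maps with isometric value. The inclusion $\mathcal B'\subset\mathcal B$ is a homotopy equivalence on fibres, by polar decomposition and the contractibility of $M_k$.

Suppose that the homotopy has been constructed in arities less than $r$. Then \eqref{eq:coherence} defines a homotopy of sections over $\partial X_r$, which starts at $\Phi$ and ends in $\mathcal B'$. The relative homotopy groups of the fibres vanish. So it extends to a homotopy over $X_r$ with the same two properties.
\end{proof}

\begin{theorem}\label{thm:action}
The operad $\FM_3$ acts on $\bigsqcup_n\uFl_n(\C)$, and $\FM_2$ acts on $\bigsqcup_n\uFl_n(\R)$. In both cases the product is homotopic to the direct sum of flags.
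\end{theorem}

\begin{proof}
Let $\Phi$ be a unitary decomposition homotopic to \eqref{eq:formula}. A point $F_i\in\uFl_{k_i}$ is a set of $k_i$ pairwise orthogonal lines in $V_{k_i}$. We define
\begin{equation}\label{eq:action}
\p(F_1,\dots,F_r)=\bigl\{\Phi(\p)(L_i(\p)\otimes l)\ :\ 1\leq i\leq r,\ l\in F_i\bigr\}.
\end{equation}
This is an action by \eqref{eq:coherence}. Now take $r=2$, $x_{12}=(0,1)$, $\varphi_{12}=1$ and $\varphi_{21}=-\zeta$. The matrix of \eqref{eq:formula} is then triangular with positive diagonal. So $\Phi(\p)$ lies in the identity component of $U(n)$, which gives the last assertion.
\end{proof}

\begin{remark}
In the same way, conjugation by $\Phi(\p)$ refines the block sum of complex matrices to an $\FM_3$-action on $\bigsqcup_n\Hom(\Gamma,U(n))$, naturally in the group $\Gamma$.
\end{remark}

\section{Twisted structures on $\bigsqcup_nBU(n)$ and lifts}

For a compact Lie group $\Gamma$, let $E\Gamma$ be the realization of the simplicial group $\Gamma^{\bullet+1}$. It is a contractible group containing $\Gamma$, and $B\Gamma=E\Gamma/\Gamma$. In this model $G=BU(1)$ is an abelian topological group. It is a $K(\Z,2)$ in the complex case and a $K(\Z/2,1)$ in the real case.

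We fix a map of principal bundles from the unit sphere bundle of $\cH$ to $EU(1)$, which sends the vector $-\zeta$ to $1$ over the hemisphere $h\leq0$. It covers a map $\theta\colon S^{d-1}\to G$, which generates $\pi_{d-1}G$ and equals $1$ on that hemisphere.

\begin{definition}
A \emph{graded $G$-algebra} is an $\FM_d$-algebra $X$ with an algebra map $\deg\colon X\to\Z$ and an action of $G$ by algebra automorphisms. Its \emph{twist} $X^\theta$ is the same space with the action
\begin{equation}\label{eq:twist}
(\p;y_1,\dots,y_r)\mapsto\p(g_1y_1,\dots,g_ry_r),\qquad g_i=\prod_{j\neq i}\theta(x_{ij}(\p))^{\deg y_j}.
\end{equation}
\end{definition}

This is an action by \eqref{eq:directions}. Twisting is functorial and preserves equivalences, and homotopic maps $\theta$ give homotopic actions. Our two examples are
\[
\cN=\bigsqcup_nBN(n)=\bigsqcup_nE\Sigma_n\times_{\Sigma_n}G^n\qquad\text{and}\qquad\cV=\bigsqcup_nBU(n).
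\]
The group $G$ acts on them because $U(1)$ is central in $N(n)$ and in $U(n)$. They are algebras over the Barratt--Eccles operad $E\Sigma_\bullet$, and $\FM_d$ acts through an operad map $\FM_d\subset\FM_\infty\to E\Sigma_\bullet$, which exists by induction on the arity. Explicitly,
\[
\p([e_1],\dots,[e_r])=[\varepsilon(\p)\,(e_1\oplus\dots\oplus e_r)],
\]
where $\varepsilon(\p)\in E\Sigma_n$ is obtained from the image of $\p$ in $E\Sigma_r$ by passing to block permutations.

The algebra $\cN^\theta$ is the exotic algebra of \cite[Proposition 2.4]{GS}. Indeed, that algebra is defined by formula \eqref{eq:twist}, with $\FM_\infty(n)$ in place of $E\Sigma_n$, the projectivized monoid of polynomials in place of $G$, and stereographic projection in place of $\theta$. This monoid maps to $G$ by a homomorphism which is a homotopy equivalence. Over $\C$ this holds because it is $SP^\infty(\CP^1)$, and over $\R$ one records the real roots modulo $2$.

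\begin{definition}
A \emph{section} is a degree-preserving morphism $\alpha\colon\N\to\cV^\theta$ in the homotopy category of $E_d$-algebras. The corresponding \emph{lift} is the homotopy pullback $Y_\alpha=\N\times^h_{\cV^\theta}\cN^\theta$, with its map to $\cN^\theta$. In the complex case we define \emph{$E_2$-sections} and \emph{$E_2$-lifts} in the same way, using the suboperad $\FM_2\subset\FM_3$ of configurations in $\C\times0$.
\end{definition}

The degree $n$ part of a lift is the homotopy fibre $\uFl_n$ of $BN(n)\to BU(n)$.

\begin{theorem}\label{thm:lift}
For every unitary decomposition $\Phi$, the algebra \eqref{eq:action} is equivalent to a lift. In particular, sections exist.
\end{theorem}

\begin{proof}
Given $\p$ and weights $k_i$, choose $\tilde g_i\in EU(1)$ over the element $g_i$ of \eqref{eq:twist}. Multiplication in $EU(1)$ identifies the fibre over $g_i$ with the unit sphere of $L_i(\p)$. So these choices turn $\Phi(\p)$ into a matrix $\Phi(\p,\tilde g)\in U(n)$. For $e_i\in EU(k_i)$ we put
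\begin{equation}\label{eq:EU}
\p(e_1,\dots,e_r)=\varepsilon(\p)\,(\tilde g_1e_1\oplus\dots\oplus\tilde g_re_r)\,\Phi(\p,\tilde g)^{-1}\in EU(n).
\end{equation}
Another choice of the $\tilde g_i$ multiplies the direct sum and $\Phi(\p,\tilde g)$ on the right by the same diagonal matrix, so \eqref{eq:EU} is well defined. Relabelling the inputs conjugates the direct sum by a block permutation $\sigma$, and multiplies $\varepsilon(\p)$ and $\Phi(\p,\tilde g)$ on the right by $\sigma^{-1}$. This leaves \eqref{eq:EU} unchanged. Associativity follows from \eqref{eq:coherence}, because $EU(1)$ is central in each $EU(k)$.

Thus $\mathcal E=\bigsqcup_nEU(n)$ is an $\FM_d$-algebra equivalent to $\N$. The projection $\mathcal E\to\cV^\theta$ is an algebra map and a fibration, and it is our section. The pullback of $\cN^\theta$ consists of the pairs $(e,[e'])$ with $e\in EU(n)$, $e'\in EN(n)$ and $e^{-1}e'\in U(n)$. The map
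\[
(e,[e'])\mapsto e^{-1}e'N(n)\in\uFl_n
\]
is a bundle with contractible fibres. It sends the result of applying $\p$ to pairs $(e_i,[e_i'])$ to the coset of $\Phi(\p,\tilde g)\bigl(\bigoplus_ie_i^{-1}e_i'\bigr)$. So it is an algebra map for the action \eqref{eq:action}.
\end{proof}

\begin{remark}\label{rem:GS}
The $E_3$ Atiyah--Sutcliffe conjecture says that multiplication by Atiyah's polynomials is a coherent decomposition which does not depend on $\xi$. If so, the proof of Lemma \ref{lem:unitary}, carried out without the parameters $\xi$, deforms it to a unitary one. Hence the algebra of \cite{GS} is then equivalent to a lift, and the results below apply to it. The same holds in the real case.
\end{remark}

We write $B^dX$ for the $d$-fold delooping of an $E_d$-algebra $X$, and $X^\gp=\Omega^dB^dX$ for its group completion \cite{May}. The identity component of $X^\gp$ is $X^\gp_0$.

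Let $A=\Sigma^\infty_+G$. This is a commutative ring spectrum, and its modules are the spectra with $G$-action. Let $\mathbf k$ be $ku$ in the complex case and $ko$ in the real case. The group completion of $\cN\to\cV$ is obtained by applying $\Omega^\infty$ to the standard map of commutative ring spectra $A\to\mathbf k$. Here $G$ acts on $A$ by translation and on $\mathbf k$ by tensor product with lines. An infinite loop space machine is a continuous functor, so $\cN\to\Omega^\infty A$ and $\cV\to\Omega^\infty\mathbf k$ are represented by compatible zigzags of graded $G$-algebras. Since $G$ is connected, twisting changes the product only by a homotopy. The twists of these maps are therefore still group completions:
\[
(\cN^\theta)^\gp\simeq(\Omega^\infty A)^\theta,\qquad(\cV^\theta)^\gp\simeq(\Omega^\infty\mathbf k)^\theta.
\]
Let $[\theta]\in\pi_{d-1}A$ be the class of $\theta$ in the reduced summand $\Sigma^\infty G$. In the complex case it maps to $\pm\beta$, where $\beta\in\pi_2ku$ is the Bott class.

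\begin{lemma}\label{lem:completion}
Let $Y$ be a lift or an $E_2$-lift. Then the natural map from $Y^\gp_0$ to the homotopy fibre $F$ of $\Omega^\infty_0A\to\Omega^\infty_0\mathbf k$ is an equivalence.
\end{lemma}

\begin{proof}
Choose a point of degree one in $Y$. For $X=Y,\cN^\theta,\cV^\theta$, let $X_\infty$ be the telescope of the components of $X$ under multiplication by the image of this point. We obtain a fibre sequence $Y_\infty\to\cN^\theta_\infty\to\cV^\theta_\infty$.

Since $X$ is homotopy commutative, the map $X_\infty\to X_0^\gp$ is acyclic, by the group completion theorem in the form of \cite{RW}. For $\cV^\theta$ it is an equivalence, because $\pi_1\cV^\theta_\infty$ is abelian. Hence $Y_\infty\to F$ is a base change of the acyclic map $\cN^\theta_\infty\to\Omega_0^\infty A$, and is acyclic too. It follows that $Y_0^\gp\to F$ is a homology equivalence of connected $H$-spaces, and so an equivalence.
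\end{proof}

\section{The classification of $E_2$-lifts}

In this section $\K=\C$. Since $\theta=1$ on the equator, the $E_2$-algebras underlying $\cN^\theta$ and $\cV^\theta$ are the classical ones. An $E_2$-section $\alpha$ has a double delooping $\CP^\infty=B^2\N\to B^2\cV=\Omega^\infty\Sigma^2ku$, which we view as a class
\[
B^2\alpha\in\widetilde{ku}{}^2(\CP^\infty)=x\,\Z[[\beta x]].
\]
Here $x$ is a complex orientation lifting the fundamental class of $B^2\N$. The stable $E_2$-map $\Z\to\Z\times BU$ obtained by looping $BU(1)\to BU$ twice is of this kind, and was used by Lurie \cite{Rot}.

We need the cell structure found in \cite[Lemma 3.2]{GS}: the $E_2$-algebra $\N$ is equivalent to a cellular algebra with exactly one $E_2$-cell in each degree $n\geq1$, and this cell has dimension $2n-2$.

\begin{theorem}\label{thm:E2}
\leavevmode
\begin{enumerate}
\item The assignment $\alpha\mapsto B^2\alpha$ is a bijection from the set of $E_2$-sections to the set of series $x+\sum_{i\geq1}a_i\beta^ix^{i+1}$ with $a_i\in\Z$.
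\item If there is an $E_2$-map $Y_\alpha\to Y_{\alpha'}$ which commutes with the maps to $\cN$ up to $E_2$-homotopy, then $\alpha=\alpha'$. In particular there are uncountably many inequivalent $E_2$-lifts.
\item There is exactly one $\alpha$ for which $Y_\alpha\to\cN$ underlies a map of $E_3$-algebras with target $\cN^\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By the recognition principle, the series in question are the homotopy classes of degree-preserving $E_2$-maps $\N\to\Z\times BU$. Fix such a map. The cell structure presents the space of its factorizations through $\cV$ as the limit of a tower of fibrations. The $n$-th fibre is the space of ways to lift a disc of dimension $2n-2$, relative to its boundary, along $BU(n)\to BU$. Since $U/U(n)$ is $2n$-connected, this fibre is $2$-connected. All stages of the tower are thus $2$-connected, and the limit is non-empty and connected.

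(2) Let $\kappa\in ku^2(B^2\cN)$ be the class of $B^2\cN\to B^2\cV$. Let $\delta\colon B^2Y_\alpha\to\CP^\infty$ be the double delooping of the degree. By the definition of $Y_\alpha$, the class $\kappa$ pulls back to $\delta^*B^2\alpha$ on $B^2Y_\alpha$. A map as in the statement preserves degrees, so $\kappa$ also pulls back to $\delta^*B^2\alpha'$.

The ring $\pi_*A\otimes\mathbb Q$ is polynomial on $[\theta]$, so $A\to ku$ is a rational equivalence. By Lemma \ref{lem:completion}, $\delta$ is a rational equivalence as well. Hence $B^2\alpha$ and $B^2\alpha'$ have the same Chern character. They are therefore equal, and (1) applies.

(3) Existence follows from Theorem \ref{thm:lift}. For uniqueness, let $Y\to\cN^\theta$ be any $E_3$-map which restricts to $Y_\alpha\to\cN$. Let $Z$ be the free $E_3$-algebra on a point, and map it to $Y$ by choosing a point of degree one. Since $BN(1)$ is connected, the homotopy class of the composite $E_3$-map $Z\to\cN^\theta$ does not depend on $Y$. Neither does the pullback of $\kappa$ to $B^2Z\simeq\Omega S^3$. This class is the pullback of $B^2\alpha$ along the rational equivalence $\Omega S^3\to\CP^\infty$, so it determines $\alpha$ as in (2).
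\end{proof}

\begin{remark}
The distinguished section has a concrete description. Let $P_\xi$ be the monic polynomial of $\xi\in M_n$. Division by $P_\xi$ identifies $V_n$ with the space $\mathcal R_\xi$ of rational functions that vanish at infinity and have poles bounded by $\xi$. On $\FM_2$ we may take $\varphi_{ij}=-\zeta$, and \eqref{eq:formula} becomes
\[
\bigoplus_i\mathcal R_{\xi_i}\to\mathcal R_{\p(\xi)},\qquad(f_i)\mapsto\sum_i\lambda_i\,f_i\circ\bar c_i^{-1},\qquad\lambda_i=\rho_i^{-k_i}\prod_{j\ne i}s_{ij}^{-k_j}.
\]
Replacing $\lambda_i$ by $\lambda_i^t$ for $0\le t\le1$ preserves \eqref{eq:coherence}, by Lemma \ref{lem:discs}(2). Moreover, \eqref{eq:EU} makes sense on $\bigsqcup_nM_n\times EGL_n(\C)$ for any coherent decomposition, and homotopic decompositions give the same section. So the section in (3) is the one classifying the bundles $\mathcal R$ over $\bigsqcup_nSP^n(\Delta)$, with the $E_2$-structure given by partial fractions.
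\end{remark}

\section{The group completion and twisted $K$-theory}

We now show that twisting deloops to a Borel construction. Let $EG\supset G$ be a contractible abelian topological group with quotient $BG$. For a pointed $G$-space $W$, let $W_{hG}=(EG\times W)/G$, with the diagonal action. The operad $\FM_d$ acts on $\Omega^dW=\Map((\D,\partial\D),(W,*))$ through Lemma \ref{lem:discs}. Thus $\Z\times\Omega^dW$ is a graded $G$-algebra, with degree the first coordinate.

The next statement holds for both fields. The functions $e$ in its proof play the part of the electric field in Segal's work on configuration spaces \cite{Se}.

\begin{proposition}\label{prop:borel}
There is a morphism of $E_d$-algebras
\[
(\Z\times\Omega^dW)^\theta\to\Omega^d(W_{hG}),
\]
given by a zigzag which is natural in $W$. It covers the homomorphism $\Z\to\pi_dBG=\pi_{d-1}G$ that sends $1$ to $\pm\theta$, and it is an equivalence on homotopy fibres. On the fibre over $0$ it is induced by the inclusion $W\to W_{hG}$.
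\end{proposition}

\begin{proof}
Compactify $\R^d$ to a disc $\overline{\R}{}^d$ by adding a point $\infty x$ for each $x\in S^{d-1}$. Translations and dilations extend to $\overline{\R}{}^d$ and fix these points. Let $T$ be the space of triples $(k,e,f)$, where $k\in\Z$, $f\in\Omega^dW$, and $e\colon\overline{\R}{}^d\to EG$ satisfies
\[
e(y)\in G\quad\text{for }|y|\geq1,\qquad e(\infty x)=\theta(-x)^k.
\]
For fixed $k$ the space of such $e$ is contractible. Indeed, its restrictions to $\{|y|\geq1\}$ form a space of paths with one end fixed, and $EG$ is contractible.

For $t\in[0,\infty]$ we let $\p$ send triples $(k_i,e_i,f_i)$ to $\bigl(\sum_jk_j,\ \prod_je_j\circ c_j^{-1},\ f\bigr)$, where $f=*$ outside the little discs and
\begin{equation}\label{eq:field}
f(y)=\Bigl(\prod_{j\neq i}e_j\bigl(c_j^{-1}(y-t\,s_{ij}x_{ij})\bigr)\Bigr)\cdot f_i(c_i^{-1}y)\qquad\text{for }y\in c_i(\D).
\end{equation}

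\textbf{Claim 1.} This is a continuous family of $\FM_d$-actions on $T$.

By Lemma \ref{lem:discs}(1), the ray $y-ts_{ij}x_{ij}$ does not meet $c_j(\D)$. So the product in \eqref{eq:field} lies in $G$. The map $f$ is continuous because $G$ fixes the base point, and it depends continuously on all the data, including $t=\infty$.

For associativity, take $y$ in the disc of an input $a$ in block $i$ of $\p(\q)$. The inputs of a block $j\neq i$ all have the displacement $ts_{ij}x_{ij}$, and their factors multiply to the $j$-th factor for $\p$. For $b$ in block $i$, Lemma \ref{lem:discs}(2) gives
\[
c_i^{-1}\bigl(y-t\,s_{ab}(\p(\q))\,x_{ab}\bigr)=c_i^{-1}y-t\,s_{ab}(\q_i)\,x_{ab},
\]
so the factor of $b$ is the one for $\q_i$.

\textbf{Claim 2.} For $t=\infty$, forgetting $e$ is an equivalence of algebras $T\to(\Z\times\Omega^dW)^\theta$.

The $j$-th factor in \eqref{eq:field} is now the constant $\theta(x_{ij})^{k_j}$, as in \eqref{eq:twist}. In each degree the map is the projection away from a contractible factor.

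\textbf{Claim 3.} For $t=0$, sending $(k,e,f)$ to $y\mapsto[e(y),f(y)]$ is an algebra map $T\to\Omega^d(W_{hG})$ with the stated properties.

On $c_i(\D)$, the action multiplies $e_i(c_i^{-1}y)$ and $f_i(c_i^{-1}y)$ by the same element of $G$. Outside the discs we have $e(y)\in G$ and $f(y)=*$, which gives the base point. So the map respects the actions. The class of $e$ in $\pi_dBG=\pi_{d-1}G$ is that of $e|_{\partial\D}$, which is $\pm k\theta$. The fibre of $\Omega^d(W_{hG})\to\Omega^dBG$ over the image of $e$ is a space of sections of a bundle over $\D$. This bundle is trivialized by $e$, so $f\mapsto[e,f]$ is a homeomorphism from $\Omega^dW$ onto that fibre. Taking $k=0$ and $e=1$ gives the last assertion.
\end{proof}

We apply this to $W_A=\Omega^\infty\Sigma^dA$ and $W_{\mathbf k}=\Omega^\infty\Sigma^d\mathbf k$. Degree and group completion together give morphisms of graded $G$-algebras $\cN\to\Z\times\Omega^dW_A$ and $\cV\to\Z\times\Omega^dW_{\mathbf k}$. We twist them, apply Proposition \ref{prop:borel} and deloop. For every lift $Y=Y_\alpha$ we obtain a commutative square
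\begin{equation}\label{eq:square}
\begin{CD}
B^dY@>>>(W_A)_{hG}\\
@VVV@VVV\\
K(\Z,d)@>{\sigma_\alpha}>>(W_{\mathbf k})_{hG}.
\end{CD}
\end{equation}
The map $A\to\mathbf k$ is bijective on $\pi_0$ and surjective on $\pi_1$. So both vertical homotopy fibres are $d$-connected, and the square is a homotopy pullback by Lemma \ref{lem:completion}.

For the rest of this section $\K=\C$, so that $BG=K(\Z,3)$. The connective $K$-theory of $BG$ with the universal twist \cite{ASe,ABG} is $ku_\tau^q(BG)=\pi_{-q}(ku^{hG})$. In particular, $ku^3_\tau(BG)$ is the set of homotopy classes of sections of the bundle $(W_{ku})_{hG}\to BG$. The following lemma is a connective counterpart of the vanishing of the periodic twisted $K$-homology of $K(\Z,3)$, for which see \cite{Kh}.

\begin{lemma}\label{lem:twistedK}
The Bott cofibre sequence $\Sigma^2ku\xrightarrow{\beta}ku\to H\Z\xrightarrow{\partial}\Sigma^3ku$ induces short exact sequences
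\[
0\to ku^q_\tau(BG)\to H^q(BG;\Z)\xrightarrow{\ \partial\ }ku_\tau^{q+3}(BG)\to0.
\]
\end{lemma}

\begin{proof}
The Bott sequence is a sequence of $A$-modules, and $G$ acts trivially on $H\Z$. So it suffices to show that $\beta$ acts as zero on $\pi_*(ku^{hG})$. Now $ku^{hG}$ is the spectrum of $A$-module maps from the sphere spectrum $\mathbb S$ to $ku$. As $A$ is commutative, the action of $[\theta]$ on its homotopy groups can be computed in either variable. On $ku$ it is multiplication by $\pm\beta$. On $\mathbb S$ it is zero, because the augmentation $A\to\mathbb S$ is a ring map which kills $[\theta]$.
\end{proof}

Let $C$ be the cofibre of the $A$-module map $\Sigma^2A\to\Sigma^2ku\xrightarrow{\beta}ku$. Then $\pi_0C=\Z$, and $G$ acts on each component $\Omega_j^\infty C$.

\begin{theorem}\label{thm:delooping}
The group $ku^3_\tau(K(\Z,3))$ is infinite cyclic, and $\sigma_\alpha$ is a generator which does not depend on the section $\alpha$. For every complex lift $Y$ there is an equivalence
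\[
B^3Y\simeq(\Omega^\infty_1C)_{hG}.
\]
In particular all complex lifts have the same group completion, as $E_3$-algebras over $(\cN^\theta)^\gp$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:borel}, the composite of $\sigma_\alpha$ with the projection to $BG$ is an equivalence, independent of $\alpha$. We use it to identify $K(\Z,3)$ with $BG$, so that $\sigma_\alpha$ becomes a class in $ku^3_\tau(BG)$. Base points do not matter here, since all the spaces are simply connected.

The section $\alpha$ sends $1$ to a vector space of rank one. So the image of $\sigma_\alpha$ in $H^3(K(\Z,3);\Z)=\Z$ is the fundamental class. By Lemma \ref{lem:twistedK} with $q=3$, this determines $\sigma_\alpha$, and $ku^3_\tau(BG)$ is freely generated by it. By the same lemma with $q=0$, the class $\partial(1)$ is a generator too. Hence $\sigma_\alpha=\partial(\pm1)$.

Compare the cofibre sequence which defines $C$ with the Bott sequence, using the identity of $ku$. This gives a square of $A$-modules
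\[
\begin{CD}
C@>>>\Sigma^3A\\
@VVV@VVV\\
H\Z@>{\partial}>>\Sigma^3ku,
\end{CD}
\]
which is a homotopy pullback because both rows have fibre $ku$. We apply $\Omega^\infty$, restrict to the point $\pm1$ of $\Omega^\infty H\Z=\Z$, and take homotopy orbits. Each step preserves homotopy pullbacks. The resulting square has the same bottom and right-hand maps as \eqref{eq:square}. Thus $B^3Y\simeq(\Omega^\infty_{\pm1}C)_{hG}$, and multiplication by $-1$ on $C$ removes the sign.
\end{proof}

The same method shows that the exponents in Atiyah's products are forced. The case $m=0$ below is the known obstruction for the classical structure; compare \cite[Remark 4.5]{RSS}.

\begin{proposition}\label{prop:exponent}
Let $m\in\Z$, and replace $\theta$ by $\theta^m$ in \eqref{eq:twist}. Then $\cV^{\theta^m}$ has an $E_3$-section if and only if $m=\pm1$.
\end{proposition}

\begin{proof}
Theorem \ref{thm:lift} covers $m=1$, and complex conjugation exchanges $m$ and $-m$. Suppose that a prime $p$ divides $m$ and that a section exists. The algebra $\cV^{\theta^m}$ is the $\theta$-twist of $\cV$ for the action of $G$ through the $m$-th power map. As in the previous proof, the fundamental class of $K(\Z,3)$ then lifts to $ku^3$ twisted by $m$ times that class.

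Let $e_1,e_2$ be a basis of $H^1(B(\Z/p)^2;\F_p)$, with Bocksteins $y_1,y_2$. Let $v\colon B(\Z/p)^2\to K(\Z,3)$ be the integral Bockstein of $e_1e_2$. Since $mv=0$, the twist becomes trivial after pulling back along $v$. So $v$ lifts to untwisted $ku^3$, and the Milnor operation $Q_1$ kills its reduction $y_1e_2-e_1y_2$. But $Q_1$ sends this class to $y_1y_2^p-y_1^py_2\neq0$.
\end{proof}

\begin{remark}
By \eqref{eq:square}, the identity component $Y_0^\gp$ is equivalent as an $E_3$-algebra to the infinite loop space $F$. The underlying reason is that $g_i=1$ in degree zero, so that the twisted and classical structures on $\Omega_0^\infty A$ coincide. This disagrees with \cite[Proposition 4.2]{GS}, which we do not use. The discrepancy appears to come from the cycle $\widetilde{\mathrm{Orb}}_{(2,2)}$ in that proof. Its labels are listed as quadratic polynomials, whereas the weights $(2,2)$ give the outer direction multiplicity two and make them cubic.
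\end{remark}

\section{Stable non-extendibility}

By the last remark, an obstruction to extending the action cannot be found in the identity component alone. We obtain one as a Whitehead product with the class of degree one. Both fields are allowed again, so that $G$ is $\CP^\infty$ or $\RP^\infty$ up to homotopy.

Let $\gamma_2=\nu\in\pi_3\mathbb S$ be the Hopf map. For an odd prime $p$, let $\gamma_p=\beta_1\in\pi_{2p(p-1)-2}\mathbb S$. This element is detected in the Adams spectral sequence by the class $b_0\in\Ext^{2,2p(p-1)}$, which is represented by the cocycle $\sum_{0<i<p}\frac1p\binom pi\,\xi_1^i\otimes\xi_1^{p-i}$ in the cobar complex of the dual Steenrod algebra \cite[Chapters 3 and 4]{Ra}.

\begin{lemma}\label{lem:bottom}
The product $[\theta]\gamma_p$ is non-zero in $\pi_*A\otimes\Z_{(p)}$, for every prime $p$ in the complex case and for $p=2$ in the real case.
\end{lemma}

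\begin{proof}
This product is the composite of $\gamma_p$ with the inclusion of the bottom cell of $\Sigma^\infty G$. Let $x\in H^{d-1}(G;\F_p)$ be dual to that cell.

Let $p=2$. If the composite were zero, the inclusion would extend $2$-locally over the cone of $\nu$, on which $\Sq^4$ is non-trivial. This would give $\Sq^4x\neq0$, which is impossible for a class of degree at most $2$ on a space.

Let $p$ be odd. The operation $P^1$ generates a subalgebra $\Lambda=\F_p[t]/(t^p)$ of the Steenrod algebra, and $b_0$ restricts to a generator of $\Ext^2_\Lambda(\F_p,\F_p)$. Since $P^1x=x^p$ and $P^1x^p=0$, the submodule $\Lambda x\subset\widetilde H^*(G;\F_p)$ is isomorphic to $\Lambda/(t^2)$. The minimal resolutions of $\Lambda x$ and of $\F_p$ begin with the differentials $t^2,t^{p-2}$ and $t,t^{p-1}$ respectively. The projection $\Lambda x\to\F_p$ is covered by the chain map $1,t,1$. So it induces an isomorphism on $\Ext^2_\Lambda(-,\F_p)$.

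It follows that the image of $b_0$ in the Adams $E_2$-term of $\Sigma^\infty G$ is non-zero, since it remains non-zero after restriction to $\Lambda$ and to $\Lambda x$. It has filtration $2$ and lies in an even stem. It could only be hit from filtration $0$ in an odd stem, and that group vanishes because $G$ has no odd homology. Hence $[\theta]\beta_1\neq0$.
\end{proof}

\begin{theorem}\label{thm:nonext}
Let $Y$ be a complex lift and $p$ any prime. Then $(B^3Y)_{(p)}$ is not an $H$-space. Consequently the $E_3$-structure on $Y^\gp$ does not extend to an $E_4$-structure, even after localization at $p$. If $Y$ is a real lift, then $(B^2Y)_{(2)}$ is not an $H$-space, and the $E_2$-structure on $Y^\gp$ does not extend to an $E_3$-structure.
\end{theorem}

\begin{proof}
An extension to $E_{d+1}$ would make the $d$-fold delooping a loop space. So it is enough to find a Whitehead product in $B^dY$ which is non-zero at $p$.

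Let $n$ be the dimension of $\gamma_p$, and let $y\in\pi_nA=\pi_{n+d}W_A$ be its image under the unit. The group $\pi_nku$ has no torsion, and $\pi_3ko=0$. So $y$ maps to zero in $\pi_n\mathbf k$. By \eqref{eq:square}, it is the image of some $\tilde y\in\pi_{n+d}B^dY$.

Let $\iota\in\pi_dB^dY=\Z$ be the generator. Its image in $\pi_d((W_A)_{hG})$ has the form $\iota_0+\iota_1$. Here $\iota_1$ comes from the fibre $W_A$, and $\iota_0$ is the image of $\pm\theta\in\pi_dBG$ under the base point section. Since $W_A$ is an $H$-space, $[\iota_1,y]=0$. Therefore $[\iota,\tilde y]$ maps to $[\iota_0,y]$.

We compute this product with Whitehead's theorem \cite{Wh}: the boundary map of the evaluation fibration $\Map(S^m,X)\to X$, at the base point $y\colon S^m\to X$, is the Whitehead product with $y$ up to sign. Take $X=(W_A)_{hG}$ and $m=n+d$. The bundle $(\Omega^mW_A)_{hG}\to BG$ maps to the evaluation fibration, covering the base point section. Its boundary map sends $\theta$, up to sign, to the class of
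\[
S^{d-1}\to\Omega^mW_A,\qquad x\mapsto\theta(x)\cdot y.
\]
In $\pi_{d-1}(\Omega^mW_A,y)\cong\pi_{n+d-1}A$ this class is $[\theta]\gamma_p$. The section makes $\pi_*W_A\to\pi_*((W_A)_{hG})$ split injective. So $[\iota_0,y]=\pm[\theta]\gamma_p$ is non-zero at $p$ by Lemma \ref{lem:bottom}, and the same is true of $[\iota,\tilde y]$.
\end{proof}

By Remark \ref{rem:GS}, this answers the question of \cite[Section 6]{GS} in the negative, for both fields.

\end{document}
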